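# Normal Moore spaces having no weaker metrizable topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer Reed's question "Is every normal Moore space submetrizable?". We show that (1) if there is a normal nonmetrizable Moore space whose non-isolated points form a Čech-complete subspace, then there is a metacompact, Čech-complete, normal Moore space which is not submetrizable; (2) such a space exists under $CH$, under $MA+\neg CH$, and whenever there is no inner model with a measurable cardinal; (3) a $Q$-set yields an example of cardinality $\mathfrak c^+$, which is the least possible; (4) all Čech-complete normal Moore spaces are submetrizable if and only if all of them are metrizable.

## 0. Introduction

A space is *submetrizable* if it admits a continuous one-to-one map into a metric space. Such a space has a $G_\delta$-diagonal, and for paracompact spaces the converse holds [G₁, Corollary 2.9]. Moore spaces always have a $G_\delta$-diagonal, but they need not be submetrizable, as Mrówka's pseudocompact space $\Psi$ shows. The question is whether normality is enough to close this gap.

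Reed and Zenor [RZ] proved in 1976 that every normal Moore space of cardinality at most $\mathfrak c$ is submetrizable. Whether the bound on the cardinality can be dropped is one of the problems of Reed [R]. Nyikos [N] showed that all normal Moore spaces are metrizable under the Product Measure Extension Axiom, so a positive answer is consistent relative to a strongly compact cardinal (see [F₃]). Nonmetrizable normal Moore spaces were constructed from a $Q$-set by Bing [B] and Heath [H], and from $CH$, or from the absence of inner models with a measurable cardinal, by Fleissner [F₁], [F₂]. As far as we know, no model was known to contain one that is not submetrizable.

Our results are the following:

1. a normal nonmetrizable Moore space whose non-isolated points form a Čech-complete subspace gives rise to a metacompact, Čech-complete, normal Moore space which is not submetrizable;
2. such a space exists under $CH$, under $MA+\neg CH$, and whenever there is no inner model with a measurable cardinal;
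3. if there is a $Q$-set, there is an example of cardinality $\mathfrak c^+$;
4. all Čech-complete normal Moore spaces are submetrizable if and only if all of them are metrizable.

By (2), Reed's question is independent of $ZFC$ (relative to a strongly compact cardinal), and a positive answer requires large cardinals. By (3), the bound of Reed and Zenor cannot be improved in $ZFC$.

Our construction has a precedent in Gruenhage's paper on small diagonals [G₂]. To destroy a $G_\delta$-diagonal, he builds a space over a combinatorial object that is not a countable union of "orthogonal" sets, and shows that a countable sequence of covers would produce such a decomposition [G₂, Lemma 5.1]. We use an indecomposability condition of the same kind against a $\sigma$-disjoint base. Our argument also resembles his in accumulating small families of open sets along a well-ordering and then comparing two stages [G₂, proof of Theorem 2.1]. As in [G₂, Section 3], the final contradiction comes from counting points.

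In his locally compact example the candidates for an inseparable pair are named in advance. We locate ours by a game, using a way of combining strategies that is due to Marks [M] in Borel combinatorics. The use of isolated points to tie together pairs of other points goes back to Heath and Fleissner.

Some questions are left open at the end of Section 4. The main one is whether completeness can be omitted from (1).

A Moore space is a regular $T_1$-space with a development. We work in $ZFC$.

## 1. Preliminaries

A discrete family $\{H_i:i\in I\}$ of closed sets is *separated* if there are pairwise disjoint open sets $U_i\supset H_i$. We use the following standard facts.

* Every open cover of a Moore space has a $\sigma$-discrete closed refinement. A Moore space in which every discrete family of closed sets is separated is metrizable (Bing [B]).
* A Tychonoff space is Čech-complete if and only if it has a *complete sequence* of open covers $\mathcal H_n$. This means that a family of closed sets with the finite intersection property has nonempty intersection whenever, for each $n$, one of its members is contained in a member of $\mathcal H_n$ [E, 3.9.2]. Completely metrizable spaces, and closed subspaces of Čech-complete spaces, are Čech-complete.
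* A two-person game of length $\omega$ with perfect information, played on an arbitrary set of moves, is determined if the winning set of one player is open (Gale and Stewart [GS]).

The next lemma is also well known.

**Lemma 1.1.** *Let $\{H_i:i\in I\}$ be a discrete family of closed sets in a normal space, with union $H$. Suppose $H=\bigcup_{r<\omega}A_r$, where each $A_r$ is closed and each family $\{A_r\cap H_i:i\in I\}$ is separated. Then $\{H_i:i\in I\}$ is separated.*

*Proof.* Let $\{O_{r,i}:i\in I\}$ separate $\{A_r\cap H_i:i\in I\}$. Choose open sets $V_r\supset A_r$ with $\overline{V_r}\subset\bigcup_iO_{r,i}$, and open sets $P_i\supset H_i$ with $\overline{P_i}\cap H=H_i$. Put $U_{r,i}=V_r\cap O_{r,i}\cap P_i$. For fixed $r$ these sets form a discrete family, so $L_{r,i}=\bigcup_{j\ne i}\overline{U_{r,j}}$ is closed, and it misses $H_i$. The sets
$$U_i=\bigcup_{r<\omega}\Big(U_{r,i}\setminus\bigcup_{q\le r}L_{q,i}\Big)$$
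are open and pairwise disjoint, and $H_i\subset U_i$. ∎

Let $\lambda$ be an infinite cardinal. By a *tree on $\lambda$* we mean a nonempty set $T\subset\lambda^{<\omega}$ which is closed under initial segments and has no maximal elements. We write $T_n$ for its $n$-th level, $[T]$ for its set of infinite branches, and $|s|$ for the length of a sequence $s$.

Suppose $\sim$ is a symmetric relation on $T$ which holds only between sequences of equal length. Call $E\subset[T]$ *free* if there is $n\ge1$ such that $y{\restriction}n\not\sim y'{\restriction}n$ whenever $y,y'\in E$ and $y(0)\neq y'(0)$.

**Definition 1.2.** The pair $(T,\sim)$ is a *linked tree* if:

(a) for every $n\ge1$ and $Z\subset T_n$ there is $f:[T]\to\omega$ such that, whenever $y{\restriction}n\in Z$ and $y'{\restriction}n\notin Z$, there are no $t\supset y{\restriction}f(y)$ and $t'\supset y'{\restriction}f(y')$ with $t\sim t'$;

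(b) $[T]$ is not the union of countably many free sets.

Condition (a) will give normality, and (b) plays the part of condition (b) in [G₂, Lemma 5.1]. Note that a witness $f$ for (a) remains a witness if it is increased, and that (b) implies $|T_1|\ge2$.

## 2. Moore spaces built from linked trees

The main result of the paper is the following theorem of $ZFC$.

**Theorem 2.1.** *Suppose there is a linked tree on $\lambda$, and let $\kappa=(2^\lambda)^+$. Then there is a metacompact, Čech-complete, normal Moore space $X$ of cardinality $\kappa$ such that every continuous map from $X$ into a $T_0$-space with a $\sigma$-disjoint base is constant on a set of cardinality $\kappa$. In particular, $X$ is not submetrizable.*

Fix a linked tree $(T,\sim)$ on $\lambda$. By Hausdorff's formula, $\kappa^\lambda=\kappa$. The space will consist of $\kappa^\omega$ together with isolated points. To define it we need a way of reading an element of $\kappa^\omega$ as a branch of $T$ together with some labels.

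Well-order $\lambda^{<\omega}$ by $\prec$ so that shorter sequences precede longer ones and each $\lambda^n$, $n\ge1$, has order type $\lambda$. Put $\Omega=\lambda^{<\omega}\setminus\{\emptyset\}$ and $\Omega_n=\{t\in\Omega:|t|\le n\}$. A *labelling* is a function $m:\Omega\to\kappa\times\kappa$.

For $s\in T$, let $Q(s)$ be the set of pairs $(s',h)$ such that $s'$ is an immediate successor of $s$ in $T$ and $h$ is a function from $\{t:s\prec t\prec s'\}$ into $\kappa\times\kappa$. This interval is nonempty for at least one $s'$. For $s\neq\emptyset$ the reason is that $\lambda^{|s|}$ has no last element, and for $s=\emptyset$ it is that $|T_1|\geq2$. Hence $|Q(s)|=\kappa$, and we fix a bijection $q_s:Q(s)\to\kappa$.

Given $y\in[T]$ and a labelling $m$, let $\langle y,m\rangle$ be the sequence $\xi\in\kappa^\omega$ defined by
$$\xi(3j)=q_{y\restriction j}\Big(y{\restriction}(j+1),\ m{\restriction}\{t:y{\restriction}j\prec t\prec y{\restriction}(j+1)\}\Big),$$
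$$\big(\xi(3j+1),\xi(3j+2)\big)=m\big(y{\restriction}(j+1)\big).$$
Thus $\langle y,m\rangle$ lists the values of $m$ in the order $\prec$, and sets apart the values taken along $y$.

**Lemma 2.2.**

(i) *The map $(y,m)\mapsto\langle y,m\rangle$ is a bijection onto $\kappa^\omega$.*

(ii) *Let $s=y{\restriction}(j+1)$. Then $\langle y,m\rangle{\restriction}(3j+1)$ determines, and is determined by, $s$ and $m{\restriction}\{t:t\prec s\}$. Similarly, $\langle y,m\rangle{\restriction}(3j+3)$ determines, and is determined by, $s$ and $m{\restriction}\{t:t\preceq s\}$.*

(iii) *Fix $d\in\{0,1\}$ and $n\geq1$, and let $x=w^\frown\langle y,m\rangle$ with $w\in\kappa^d$. The triple $(w,y{\restriction}n,m{\restriction}\Omega_n)$ determines $x{\restriction}n$ and is determined by $x{\restriction}(3n+2)$.*

*Proof.* Since each $q_s$ is a bijection, an arbitrary $\xi\in\kappa^\omega$ can be decoded in exactly one way, one coordinate at a time. This proves (ii). The decoded nodes $s$ form a branch of $T$, and they are $\prec$-cofinal in $\Omega$, which gives (i). For (iii), apply (ii), noting that
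$$\{t\in\Omega:t\preceq y{\restriction}n\}\subset\Omega_n\subset\{t\in\Omega:t\prec y{\restriction}(n+1)\}.\qquad∎$$

We denote the two initial segments in (ii) by $\langle s,m\rangle^-$ and $\langle s,m\rangle^+$, respectively.

Let $F=\kappa^\omega$. By (i), each $x\in F$ can be written as $w^\frown\langle y,m\rangle$ in exactly two ways with $|w|\le 1$: once with $w=\emptyset$ and once with $w=x{\restriction}1$. A *link* is a pair $(\{x,x'\},l)$ such that $l\geq1$ and
$$x=w^\frown\langle y,m\rangle,\qquad x'=w^\frown\langle y',m\rangle,\qquad y{\restriction}l\sim y'{\restriction}l$$
for some $w\in\kappa^{\le1}$, some labelling $m$ and some distinct $y,y'\in[T]$. We call $x,x'$ the *ends* of the link and $l$ its *level*.

Let $X$ consist of $F$ and all links; then $|X|=\kappa$. For $u\in\kappa^{<\omega}$ put $[u]=\{x\in F:u\subset x\}$, and let $B(u)$ consist of $[u]$ together with all links of level at least $|u|$ that have an end in $[u]$. Declare the links to be isolated, and let the sets $B(x{\restriction}n)$, $n<\omega$, be a base at $x\in F$. Then each $B(u)$ is open, $X$ is $T_1$, and $F$ is a closed subspace carrying its usual product topology.

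**Lemma 2.3.** *$X$ is a metacompact, Čech-complete, normal Moore space.*

*Proof.* We begin with normality.

*Claim. For every $n\ge1$ and $Z\subset\kappa^n$, the set $\{z\in F:z{\restriction}n\in Z\}$ and its complement in $F$ have disjoint neighborhoods in $X$.*

*Proof of Claim.* For $w\in\kappa^{\le1}$ and $p:\Omega_n\to\kappa\times\kappa$, let $Z_{w,p}$ be the set of $s\in T_n$ such that $(w^\frown\langle y,m\rangle){\restriction}n\in Z$ for some $y\supset s$ and $m\supset p$. By Lemma 2.2(iii), "some" may be replaced by "all". Let $f_{w,p}$ witness (a) for $Z_{w,p}$, with all values at least $n$.

For $z\in F$ and $d\in\{0,1\}$, write $z=w^\frown\langle y,m\rangle$ with $|w|=d$, and put $r_d(z)=f_{w,m\restriction\Omega_n}(y)$. Let
$$g(z)=3\max\{r_0(z),r_1(z)\}+2.$$
It suffices to show that $B(z{\restriction}g(z))$ and $B(z'{\restriction}g(z'))$ are disjoint whenever $z{\restriction}n\in Z$ and $z'{\restriction}n\notin Z$.

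Suppose they meet. Since $z{\restriction}n\ne z'{\restriction}n$, a common point must be a link $(\{x,x'\},l)$ with $l\ge g(z),g(z')$, and with $x\supset z{\restriction}g(z)$ and $x'\supset z'{\restriction}g(z')$. Write $x=w^\frown\langle v,m\rangle$ and $x'=w^\frown\langle v',m\rangle$ with $v{\restriction}l\sim v'{\restriction}l$. Let $d=|w|$ and $p=m{\restriction}\Omega_n$. By Lemma 2.2(iii),
$$z=w^\frown\langle y,m_1\rangle\quad\text{and}\quad z'=w^\frown\langle y',m_2\rangle,$$
where $m_1$ and $m_2$ both extend $p$, and where $y{\restriction}r_d(z)\subset v{\restriction}l$ and $y'{\restriction}r_d(z')\subset v'{\restriction}l$. Now $y{\restriction}n\in Z_{w,p}$ and $y'{\restriction}n\notin Z_{w,p}$, while $r_d(z)=f_{w,p}(y)$ and $r_d(z')=f_{w,p}(y')$. This contradicts the choice of $f_{w,p}$ and proves the Claim.

Let $H$ and $K$ be disjoint closed subsets of $X$. Apply the Claim to $Z=\{u\in\kappa^n:[u]\cap K=\emptyset\}$ for each $n\geq 1$. We obtain open sets $U_n$ which cover $H\cap F$ and whose closures miss $K\cap F$. In the same way we obtain open sets $V_n$ which cover $K\cap F$ and whose closures miss $H\cap F$. Then
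$$U=\bigcup_n\Big(U_n\setminus\bigcup_{i\le n}\overline{V_i}\Big)\quad\text{and}\quad V=\bigcup_n\Big(V_n\setminus\bigcup_{i\le n}\overline{U_i}\Big)$$
are disjoint neighborhoods of $H\cap F$ and $K\cap F$. The points outside $F$ are isolated, so $(U\setminus K)\cup H$ and $(V\setminus H)\cup K$ are disjoint open sets containing $H$ and $K$. Thus $X$ is normal.

Let $\mathcal G_n$ consist of the sets $B(u)$ with $|u|=n$ and the singletons of the links of level less than $n$. This is an open cover. The star of $x\in F$ is $B(x{\restriction}n)$, and the star of a link is its singleton once $n$ exceeds its level. So $X$ is a Moore space.

Given an open cover of $X$, consider the minimal sequences $u$ such that $B(u)$ lies in a member of the cover. The corresponding sets $[u]$ partition $F$, so each point of $X$ is in at most two of these sets $B(u)$. Adding the singletons of all links gives a point-finite open refinement. So $X$ is metacompact.

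To see that $(\mathcal G_n)$ is a complete sequence, it is enough to check that an ultrafilter $\mathcal U$ containing a member of each $\mathcal G_n$ converges. We may assume $\mathcal U$ is not principal, so that $B(u_n)\in\mathcal U$ for some $u_n\in\kappa^n$. Choose maps $\pi_0,\pi_1:X\to F$ which fix the points of $F$ and send each link to its two ends. Then $B(u)\subset\pi_0^{-1}[u]\cup\pi_1^{-1}[u]$. Hence there is $e<2$ such that $\pi_e^{-1}[u_n]\in\mathcal U$ for infinitely many $n$. These $u_n$ are pairwise comparable, so they are initial segments of a point $x\in F$, and $\mathcal U$ converges to $x$. ∎

*Proof of Theorem 2.1.* Let $\varphi:X\to R$ be continuous, where $R$ is a $T_0$-space with a base $\mathcal B=\bigcup_{k<\omega}\mathcal B_k$ and each $\mathcal B_k$ is a disjoint family.

We first attach a small part of $\mathcal B$ to each finite sequence. For $u,v\in\kappa^{<\omega}$, write $v\lhd u$ if either $v\subset u$, or
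$$u=w^\frown\langle s',m\rangle^-\quad\text{and}\quad v=w^\frown\langle s,m\rangle^+$$
for some $w\in\kappa^{\le1}$, some labelling $m$, and some nonempty $s\prec s'$ in $T$. In the second case, $v$ is determined by $u$, $|w|$ and $s$, by Lemma 2.2(ii). So there are at most $\lambda$ sequences $v\lhd u$.

Let $D(u)$ be the smallest set which contains $u$ and is closed downward under $\lhd$. Put
$$C(u)=\{W\in\mathcal B:\varphi[B(v)]\subset W\text{ for some }v\in D(u)\}.$$
We have $|D(u)|\le\lambda$, and each $v$ contributes at most one member of each $\mathcal B_k$. Together with the continuity of $\varphi$, this gives:

1. $|C(u)|\le\lambda$;
2. if $v\lhd u$, then $C(v)\subset C(u)$;
3. if $x\in F$ and $\varphi(x)\in W\in\mathcal B$, then $W\in C(x{\restriction}n)$ for some $n$.

For $w\in\kappa^{\le1}$ we define a game $G(w)$. In inning $j<\omega$, player I chooses $\xi(3j)\in\kappa$, and then player II chooses $(\xi(3j+1),\xi(3j+2))\in\kappa\times\kappa$. Player II wins if there are $j<\omega$ and $W\in\mathcal B$ such that
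$$\varphi(w^\frown\xi)\in W\quad\text{and}\quad W\in C\big(w^\frown\xi{\restriction}(3j+3)\big)\setminus C\big(w^\frown\xi{\restriction}(3j+1)\big).$$
In words, II wins if some basic neighborhood of the image of the outcome first appears as the result of one of II's moves. The winning set of II is open, so the game is determined.

*Claim. Player I has a winning strategy in $G(w)$.*

*Proof of Claim.* Otherwise II has a winning strategy $\sigma$. We play it along all branches of $T$ at once. Define a labelling $m$ by recursion on $\prec$:
$$m(s)=\sigma\big(\langle s,m\rangle^-\big)\ \text{ if }s\in T\cap\Omega,\qquad m(s)=(0,0)\ \text{ if }s\in\Omega\setminus T.$$
This is legitimate because $\langle s,m\rangle^-$ depends only on $s$ and the values of $m$ before $s$.

For every $y\in[T]$, the sequence $\langle y,m\rangle$ is a play in which II follows $\sigma$. Put $x_y=w^\frown\langle y,m\rangle$. Since II wins this play, there are $W_y\in\mathcal B$ and a nonempty initial segment $s_y$ of $y$ such that $\varphi(x_y)\in W_y$ and
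$$W_y\in C\big(w^\frown\langle s_y,m\rangle^+\big)\setminus C\big(w^\frown\langle s_y,m\rangle^-\big).$$
If $s_y\prec s_{y'}$, then (2) gives $W_y\in C(w^\frown\langle s_{y'},m\rangle^-)$, and so $W_y\neq W_{y'}$. Since $s_y(0)=y(0)$, it follows that
$$y(0)\ne y'(0)\ \Longrightarrow\ W_y\ne W_{y'}.\tag{$*$}$$

For $k<\omega$ and $n\geq1$, let
$$E_{k,n}=\{y\in[T]:W_y\in\mathcal B_k\text{ and }\varphi[B(x_y{\restriction}n)]\subset W_y\}.$$
These sets cover $[T]$, so by (b) some $E_{k,n}$ is not free. Hence it contains $y,y'$ with $y(0)\ne y'(0)$ and $y{\restriction}n\sim y'{\restriction}n$. Then $(\{x_y,x_{y'}\},n)$ is a link, and it lies in both $B(x_y{\restriction}n)$ and $B(x_{y'}{\restriction}n)$. So $W_y$ meets $W_{y'}$. Both belong to the disjoint family $\mathcal B_k$, so they are equal. This contradicts $(*)$ and proves the Claim.

Let $\tau_0$ be a winning strategy for I in $G(\emptyset)$, and let $\alpha$ be its opening move. Let $\tau_1$ be a winning strategy for I in $G(\langle\alpha\rangle)$. We now play these two strategies against each other. For $\beta<\kappa$, define $x=x^\beta\in F$ recursively by
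$$x(3j)=\tau_0\big(x(0),\dots,x(3j-1)\big),\qquad x(3j+1)=\tau_1\big(x(1),\dots,x(3j)\big),\qquad x(3j+2)=\beta.$$
Then $x(0)=\alpha$. The sequence $x$ is a play of $G(\emptyset)$ in which I follows $\tau_0$, and $(x(1),x(2),\dots)$ is a play of $G(\langle\alpha\rangle)$ in which I follows $\tau_1$.

Suppose $\varphi(x)\in W\in\mathcal B$. Since I wins both plays, for every $j$ we have
$$W\in C(x{\restriction}(3j+3))\ \Longrightarrow\ W\in C(x{\restriction}(3j+1)),$$
$$W\in C(x{\restriction}(3j+4))\ \Longrightarrow\ W\in C(x{\restriction}(3j+2)).$$
By (2), the sets $C(x{\restriction}n)$ increase with $n$. Therefore $W\in C(x{\restriction}(3j+4))$ implies $W\in C(x{\restriction}(3j+1))$. By (3) and downward induction, $W\in C(x{\restriction}1)=C(\langle\alpha\rangle)$.

Thus for every $\beta<\kappa$, the family $\{W\in\mathcal B:\varphi(x^\beta)\in W\}$ is a subset of $C(\langle\alpha\rangle)$, a set which does not depend on $\beta$. As $R$ is $T_0$, this family determines $\varphi(x^\beta)$. So by (1), $\varphi$ takes at most $2^\lambda$ values on the $\kappa$ distinct points $x^\beta$. Since $\kappa=(2^\lambda)^+$, one of these values is taken $\kappa$ times. Metric spaces have $\sigma$-disjoint bases, so $X$ is not submetrizable. ∎

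**Remark.** "$\sigma$-disjoint" cannot be weakened to "$\sigma$-point-finite" in Theorem 2.1, because $\bigcup_n\mathcal G_n$ is a $\sigma$-point-finite base for $X$ itself.

## 3. Čech-complete Moore spaces

We next extract linked trees from nonmetrizable normal Moore spaces. Completeness is used to make every branch of the tree correspond to a point of the space.

**Theorem 3.1.** *Suppose there is a normal nonmetrizable Moore space $Y$ whose non-isolated points form a Čech-complete subspace. Then there is a linked tree, and hence there is a metacompact, Čech-complete, normal Moore space which is not submetrizable.*

*Proof.* By Bing's theorem, $Y$ has a discrete family $\{Y_i:i\in I\}$ of closed sets which is not separated. Let $H_i$ be the set of points of $Y_i$ that are not isolated in $Y$. Then $\{H_i:i\in I\}$ is not separated either: if open sets $U_i$ separated it, the open sets $(U_i\setminus\bigcup_{j\neq i}Y_j)\cup Y_i$ would separate the $Y_i$. The set $H=\bigcup_iH_i$ is closed in $Y$ and Čech-complete, and each $H_i$ is relatively open in $H$.

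Let $(\mathcal D_j)_{j<\omega}$ be a development of $Y$ in which each cover refines the preceding one. Let $(\mathcal H_j)_{j<\omega}$ be a complete sequence of open covers of $H$. For each $j$ choose a cover $\mathcal N_j=\bigcup_{k<\omega}\mathcal N_{j,k}$ of $H$ by nonempty closed sets, with each $\mathcal N_{j,k}$ discrete, which refines $\mathcal D_j$, $\mathcal H_j$ and $\{H_i:i\in I\}$. For $N\in\mathcal N_j$ choose $G_j(N)\in\mathcal D_j$ containing $N$.

Let $T$ consist of the empty sequence and all sequences $s=((k_j,N_j))_{j<n}$ such that $N_j\in\mathcal N_{j,k_j}$ for all $j<n$ and
$$N_s=\bigcap_{j<n}N_j\neq\emptyset.$$
Since each $\mathcal N_j$ covers $H$, no element of $T$ is maximal. So we may regard $T$ as a tree on some infinite cardinal.

Call $(k_j)_{j<n}$ the *type* of $s$, and put $G_s=\bigcap_{j<n}G_j(N_j)$. For nonempty $s$ and $s'$, define $s\sim s'$ if they have the same type and $G_s\cap G_{s'}\ne\emptyset$. We record three properties.

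* For $n\geq1$ and $c\in\omega^n$, the family $\{N_s:s\text{ has type }c\}$ is a discrete family of closed sets, and distinct $s$ give disjoint sets.
* For each $y\in[T]$ there is a point $p(y)\in\bigcap_{n\geq 1}N_{y\restriction n}$, by completeness.
* Each point of $H$ lies in $\bigcap_{n\geq1}N_{y\restriction n}$ for some $y\in[T]$.

To verify (a), let $n\ge1$ and $Z\subset T_n$. For each $c\in\omega^n$, use normality to choose disjoint open sets
$$U_c\supset\bigcup\{N_s:s\in Z\text{ has type }c\},\qquad V_c\supset\bigcup\{N_s:s\in T_n\setminus Z\text{ has type }c\}.$$
Given $y\in[T]$, let $c$ be the type of $y{\restriction}n$. Choose $j\ge n$ such that $\operatorname{st}(p(y),\mathcal D_j)$ is contained in $U_c$ if $y{\restriction}n\in Z$, and in $V_c$ otherwise. Put $f(y)=j+1$. Then $G_{y\restriction f(y)}$ is contained in that star.

Now suppose $y{\restriction}n\in Z$ and $y'{\restriction}n\notin Z$, and suppose $t\supset y{\restriction}f(y)$ and $t'\supset y'{\restriction}f(y')$ have the same type. Then $y{\restriction}n$ and $y'{\restriction}n$ have a common type $c$. Hence $G_t\subset U_c$ and $G_{t'}\subset V_c$, so $t\not\sim t'$.

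To verify (b), suppose $[T]=\bigcup_{r<\omega}E_r$, where $E_r$ is free as witnessed by $n_r$. For $r<\omega$ and $c\in\omega^{n_r}$, put
$$S_{r,c}=\{y{\restriction}n_r:y\in E_r\text{ and }y{\restriction}n_r\text{ has type }c\},\qquad A_{r,c}=\bigcup\{N_s:s\in S_{r,c}\}.$$
The countably many sets $A_{r,c}$ are closed and cover $H$.

If $s,s'\in S_{r,c}$ and $N_s,N_{s'}$ lie in different sets $H_i$, then $s(0)\ne s'(0)$. By freeness $s\not\sim s'$, so $G_s\cap G_{s'}=\emptyset$. Therefore the open sets
$$\bigcup\{G_s:s\in S_{r,c}\text{ and }N_s\subset H_i\},\qquad i\in I,$$
separate $\{A_{r,c}\cap H_i:i\in I\}$. By Lemma 1.1, $\{H_i:i\in I\}$ is separated, a contradiction.

So $(T,\sim)$ is a linked tree, and Theorem 2.1 applies. ∎

The non-isolated points of a Čech-complete space form a closed, hence Čech-complete, subspace. This gives the following.

**Corollary 3.2.** *The following are equivalent:*

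(a) *every Čech-complete normal Moore space is metrizable;*

(b) *every Čech-complete normal Moore space is submetrizable;*

(c) *every metacompact, Čech-complete, normal Moore space is submetrizable.*

## 4. General normal Moore spaces

It remains to see when linked trees exist. Recall that a *$Q$-set* is an uncountable subspace of $2^\omega$ in which every subset is a relative $F_\sigma$. Under $MA+\neg CH$, every subset of $2^\omega$ of cardinality $\omega_1$ is a $Q$-set [MS]. A $Q$-set gives a linked tree directly, by the argument behind Heath's example [H].

**Theorem 4.1.** *If there is a $Q$-set, then there is a metacompact, Čech-complete, normal Moore space of cardinality $\mathfrak c^+$ which is not submetrizable.*

*Proof.* Let $A$ be a $Q$-set, which we may take to have cardinality $\omega_1$. Since $A$ has only $\mathfrak c$ relative $F_\sigma$-sets, $2^{\omega_1}=\mathfrak c$. By Theorem 2.1 it therefore suffices to find a linked tree on $\omega_1$.

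Let $T$ be the tree of finite constant sequences from $A$. We identify $[T]$, and each $T_n$ with $n\geq1$, with $A$. On level $n$, let $a\sim b$ mean that the elements $a,b$ of $2^\omega$ agree on their first $n$ coordinates. Free sets are finite, so (b) holds.

For (a), let $Z\subset A$. Write $Z=\bigcup_iP_i$ and $A\setminus Z=\bigcup_iP_i'$ as increasing unions of relatively closed sets. For $a\in Z$, choose $i(a)$ with $a\in P_{i(a)}$, and then $f(a)\ge1$ such that no element of $P'_{i(a)}$ agrees with $a$ on the first $f(a)$ coordinates. For $b\in A\setminus Z$, define $i(b)$ and $f(b)$ symmetrically.

Let $a\in Z$ and $b\in A\setminus Z$. If $i(b)\le i(a)$, then $b\in P'_{i(a)}$, so $a$ and $b$ differ below $f(a)$. Otherwise they differ below $f(b)$. In either case $a\not\sim b$ on every level $l\ge\max\{f(a),f(b)\}$. ∎

For the other cases we use Fleissner's examples.

**Theorem 4.2** [F₁], [F₂]. *Assume that $CH$ holds, or that there is no inner model with a measurable cardinal. Then there is a normal nonmetrizable Moore space whose non-isolated points form a completely metrizable subspace.*

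The last clause is read off from the construction. Fleissner's space consists of a closed copy of a countable power of a discrete space, together with isolated points.

**Corollary 4.3.** *There is a metacompact, Čech-complete, normal Moore space which is not submetrizable under each of the following hypotheses:*

(a) $CH$;

(b) $MA+\neg CH$;

(c) *there is no inner model with a measurable cardinal.*

*Proof.* For (b), use Theorem 4.1. For (a) and (c), combine Theorems 4.2 and 3.1. ∎

Together with Nyikos's theorem quoted in the introduction, this settles Reed's question.

**Corollary 4.4.** *The statement "every normal Moore space is submetrizable" implies that there is an inner model with a measurable cardinal, and it is not provable in $ZFC$ unless $ZFC$ is inconsistent. If the existence of a strongly compact cardinal is consistent, the statement is independent of $ZFC$.*

Three questions are left open.

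I. If there is a nonmetrizable normal Moore space, must there be one which is not submetrizable? Our argument needs completeness because every play of $G(w)$ has to produce a point of $X$.

II. Does $CH$ imply that there is a normal Moore space of cardinality $\omega_2$ which is not submetrizable? A linked tree on $\omega_1$ gives one of cardinality $(2^{\omega_1})^+$.

III. Can there be a locally compact normal Moore space which is not submetrizable?
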